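\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{ques}[theo]{Question}
\newtheorem{conj}[theo]{Conjecture}
\numberwithin{theo}{section}
\newcommand{\eps}{\varepsilon}

\title{The Keevash--Sudakov Conjecture and Unbalanced Partitions of Clique-free Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Keevash and Sudakov conjectured in 2003 that for $r\geq 3$ and $\alpha\geq 1-1/r$, every $K_{r+1}$-free graph on $n$ vertices has $\lfloor\alpha n\rfloor$ vertices spanning at most $\frac{r-1}{2r}(2\alpha-1)n^2$ edges. We prove this conjecture for every $r\geq 4$. For $r=3$ we prove it when $\alpha\geq 17/24$.

Balogh, Clemen and Lidick\'y showed that for $\alpha$ close enough to $1$ the same bound holds even if the edges inside the complement of the set are counted too. For $r\geq 20$ we find the exact threshold for this stronger statement. It is $1-\frac{r-1}{r^2-2}$.
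\end{abstract}

\section{Introduction}
How dense can the sparsest set of $\alpha n$ vertices be in an $n$-vertex graph without $K_{r+1}$? For $\alpha=1$ the answer is Tur\'an's theorem. For $r=2$ and $\alpha=1/2$ the question is the subject of the \emph{Sparse Half Conjecture} of Erd\H{o}s~\cite{Er76}, which predicts $n^2/50$ edges. The general problem was studied by Chung and Graham~\cite{CG} and by Erd\H{o}s, Faudree, Rousseau and Schelp~\cite{EFRS}. Krivelevich~\cite{Kr} solved it for $r=2$ and $\alpha\geq 0.6$. Reiher~\cite{Re}, following Liu and Ma~\cite{LM}, solved it for $r=3$ and $\alpha=1/2$, and this was recently strengthened by Balogh, Buczek, Grzesik and Kuc~\cite{BBGK}.

For a vertex set $A$ we write $A^c$ for its complement and $e(A)$ for the number of edges it spans. The main result for general $r$ is the following.

\begin{theo}[Keevash, Sudakov~\cite{KS}]\label{theo:KS}
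If $r\geq2$ and $1-\frac{1}{2r^2}\leq\alpha\leq1$, then every $n$-vertex $K_{r+1}$-free graph has a set $A$ of $\lfloor\alpha n\rfloor$ vertices with
\begin{equation}\label{eq:KS}
e(A)\leq \frac{r-1}{2r}(2\alpha-1)n^2.
\end{equation}
\end{theo}

The right-hand side of \eqref{eq:KS} counts the edges that remain when $(1-\alpha)n$ vertices are deleted from one class of the balanced complete $r$-partite graph. Such a deletion is possible as long as $\alpha\geq 1-1/r$, which suggests the following.

\begin{conj}[Keevash, Sudakov~\cite{KS}]\label{conj:KS}
For $r\geq 3$, the conclusion of Theorem~\ref{theo:KS} holds whenever $1-\frac1r\leq\alpha\leq1$.
\end{conj}

Our main result settles this conjecture for all cliques but one.

\begin{theo}\label{theo:main}
Conjecture~\ref{conj:KS} holds for every $r\geq4$.
\end{theo}

Neither the bound nor the range can be improved. The balanced complete $r$-partite graph attains \eqref{eq:KS} when $\alpha\geq 1-1/r$ and $\alpha n$ is an integer, and it violates \eqref{eq:KS} for smaller $\alpha$ and large $n$. At the endpoint, Theorem~\ref{theo:main} says that every $K_{r+1}$-free graph has $\lfloor(1-1/r)n\rfloor$ vertices which obey Tur\'an's bound for $K_r$-free graphs of order $(1-1/r)n$. For $r=2$ this is false, as blow-ups of $C_5$ show.

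For $K_4$-free graphs we fall short of the conjectured threshold $2/3$. Here Theorem~\ref{theo:KS} gives $17/18$, which a separate argument in~\cite{KS} lowers to about $0.861$. We reach $17/24\approx0.708$.

\begin{theo}\label{theo:K4}
Conjecture~\ref{conj:KS} holds for $r=3$ and $\alpha\geq 17/24$.
\end{theo}

Balogh, Clemen and Lidick\'y~\cite{BCL} considered a partition version of the problem, in which the edges on both sides are counted.

\begin{theo}[Balogh, Clemen, Lidick\'y~\cite{BCL}]\label{theo:BCL}
For each $r$ there is $c_r<1$ with the following property. If $c_r\leq\alpha\leq1$ and $\alpha n$ is an integer, then every $n$-vertex $K_{r+1}$-free graph has a set $A$ of $\alpha n$ vertices with
\begin{equation}\label{eq:BCL}
e(A)+e(A^c)\leq \frac{r-1}{2r}(2\alpha-1)n^2.
\end{equation}
\end{theo}

Their constant comes from an induction on $r$ and is not computed. We determine its optimal value. It is larger than the threshold in Theorem~\ref{theo:main}, by about $1/r^2$.

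\begin{theo}\label{theo:sharp}
For $r\geq20$, the least constant for which Theorem~\ref{theo:BCL} holds is
\[
c_r=1-\frac{r-1}{r^2-2}.
\]
\end{theo}

The obstruction is the complete $r$-partite graph with class sizes in the ratio $(r-2):r:\dots:r$. It has no set satisfying \eqref{eq:BCL} when $1-1/r\leq\alpha<c_r$.

If $H$ is a fixed graph of chromatic number $r+1$, then every $H$-free graph becomes $K_{r+1}$-free after deleting $o(n^2)$ edges~\cite{EFR}. Hence our upper bounds carry over to $H$-free graphs at the price of an additive $o(n^2)$.

The proofs use no computer. They start from the greedy partition in Erd\H{o}s's proof of Tur\'an's theorem~\cite{Er70}, for which F\"uredi~\cite{Fu} bounded the number of edges inside the classes. F\"uredi's bound was applied to cuts in clique-free graphs by Xu~\cite{Xu} and by Hu, Lidick\'y, Martins, Norin and Volec~\cite{HLMNV}. We try each class as the set to be deleted, and the work lies in correcting the sizes of the classes. For $r=4$ we also use that the two ends of an edge inside a class have many non-neighbors between them, an idea familiar from the theorem of Andr\'asfai, Erd\H{o}s and S\'os~\cite{AES}.

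Section~\ref{sec:related} discusses related questions and Section~\ref{sec:setup} sets up the notation. Theorem~\ref{theo:main} is proved in Section~\ref{sec:large} for $r\geq5$ and in Section~\ref{sec:K5} for $r=4$. Sections~\ref{sec:K4} and~\ref{sec:sharp} contain the proofs of Theorems~\ref{theo:K4} and~\ref{theo:sharp}.

\section{Related questions}\label{sec:related}

\subsection{Clique-free graphs}
What is left of Conjecture~\ref{conj:KS} is equivalent, by Lemma~\ref{lem:reduce}, to a positive answer to the following question.

\begin{ques}
Does every $n$-vertex $K_4$-free graph have $\lfloor 2n/3\rfloor$ vertices spanning at most $n^2/9$ edges?
\end{ques}

One difficulty is that a graph far from the Tur\'an graph nearly attains this bound. Join an independent set of size $69$ completely to the blow-up of $C_5$ with classes of size $21$, so that $n=174$. By the concavity argument in the proof of Lemma~\ref{lem:reduce}, some sparsest set of $116$ vertices splits at most one of the six classes. Comparing these few sets gives a minimum of $3348$ edges, while $n^2/9=3364$.

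\begin{ques}
For which $3\leq r\leq19$ does Theorem~\ref{theo:sharp} remain true?
\end{ques}

\subsection{Triangle-free graphs}
It was conjectured in~\cite{BCL} that deleting $n^2/121$ edges always suffices to make an $n$-vertex triangle-free graph $3$-partite. We note that this is false. The counterexample is the Higman--Sims graph, which Brandt~\cite{Br} used for the local density problem.

\begin{prop}
A balanced blow-up of the Higman--Sims graph on $n$ vertices is triangle-free, and at least $n^2/100$ edges must be deleted to make it $3$-partite.
\end{prop}
\begin{proof}
The Higman--Sims graph is triangle-free and $22$-regular on $100$ vertices, with least eigenvalue $-8$. The blow-up is therefore $0.22n$-regular with least eigenvalue $-0.08n$. A set $A$ of size $a$ satisfies $2e(A)\geq0.22a^2-0.08n(a-a^2/n)=0.3a^2-0.08na$. Summing over the classes of a $3$-partition gives at least $0.3n^2/3-0.08n^2=n^2/50$.
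\end{proof}

\section{Fractional sets and the greedy partition}\label{sec:setup}
From now on $r\geq3$, and $G$ is a $K_{r+1}$-free graph with vertex set $V$ of size $n$. We give each vertex mass $r/n$, so that a class of the Tur\'an graph has mass $1$. A \emph{fractional set} is a function $X\colon V\to[0,1]$, and ordinary sets are identified with their indicator functions. For fractional sets $X,Y$ and a function $h\colon V\to\mathbb R$, put
\[
\|X\|=\frac rn\sum_{v}X(v),\qquad h(X)=\frac rn\sum_v X(v)h(v),\qquad
w(X,Y)=\frac{r^2}{n^2}\sum_{u}\sum_{v\in N(u)}X(u)Y(v),
\]
and $w(X)=w(X,X)/2$. We call $\|X\|$ the \emph{mass} of $X$. For an ordinary set, $w(A)=r^2e(A)/n^2$. Define
\[
\eps(v)=r-1-\|N(v)\|\qquad\text{and}\qquad T=\eps(V)=r(r-1)-2w(V).
\]
By Tur\'an's theorem, $T\geq0$. We use two notions of the cost of deleting $X$:
\[
\gamma(X)=2\eps(X)+2w(X)\qquad\text{and}\qquad \Gamma(X)=2\eps(X)+4w(X).
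\]
If $\|X\|=x$, then $w(X,V)=(r-1)x-\eps(X)$. Expanding $w(V-X)=w(V)-w(X,V)+w(X)$ gives
\begin{align}
w(V-X)&=\frac{(r-1)(r-2x)}{2}+\frac{\gamma(X)-T}{2},\label{eq:gamma}\\
w(V-X)+w(X)&=\frac{(r-1)(r-2x)}{2}+\frac{\Gamma(X)-T}{2}.\label{eq:Gamma}
\end{align}
For $0\leq\lambda\leq1$ we also have
\begin{equation}\label{eq:scale}
\gamma(\lambda X)\leq\lambda\gamma(X)\qquad\text{and}\qquad\Gamma(\lambda X)\leq\lambda\Gamma(X).
\end{equation}

\begin{lemma}\label{lem:reduce}
Let $X$ be a fractional set of mass at least $r(1-\alpha)$. If $\gamma(X)\leq T$, then some set of $\lfloor\alpha n\rfloor$ vertices satisfies \eqref{eq:KS}. If $\Gamma(X)\leq T$ and $\alpha n$ is an integer, then some set of $\alpha n$ vertices satisfies \eqref{eq:BCL}.
\end{lemma}
\begin{proof}
By \eqref{eq:scale} and $T\geq0$ we may assume that $\|X\|=r(1-\alpha)$. Then \eqref{eq:gamma} and \eqref{eq:Gamma}, multiplied by $n^2/r^2$, give the required bounds for the fractional set $A=V-X$, whose values sum to $\alpha n$. In the first case we scale $A$ down so that its values sum to $\lfloor\alpha n\rfloor$.

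If $A$ has a non-integer value, then it has two, say at $u$ and $v$. Add $z$ to $A(u)$ and subtract $z$ from $A(v)$. Both $w(A)$ and $w(V-A)$ are concave functions of $z$. So we can make one of the two values an integer without increasing the quantity to be bounded. Repeating this yields an ordinary set.
\end{proof}

The \emph{greedy partition} is defined as follows. Let $U_1=V$. Given $U_j$, take a vertex $v_j$ of maximum degree in $G[U_j]$, and put $U_{j+1}=U_j\cap N(v_j)$ and $V_j=U_j\setminus U_{j+1}$. If $U_j$ is empty, then so are $U_{j+1}$ and $V_j$. As $G$ is $K_{r+1}$-free, $U_{r+1}=\emptyset$ and $V=V_1\cup\dots\cup V_r$. Write
\[
x_j=\|V_j\|=1+y_j,\qquad J_j=2w(V_j),\qquad M_{ij}=x_ix_j-w(V_i,V_j)\quad(i\neq j).
\]
Thus $J_j$ measures the edges inside $V_j$, and $M_{ij}\geq0$ measures the non-edges between $V_i$ and $V_j$. Further, put
\[
T_j=\eps(V_j),\qquad F_j=T_j-x_jy_j,\qquad S=\sum_jy_j^2,\qquad J=\sum_jJ_j,\qquad F=\sum_jF_j.
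\]
Note that $\sum_jy_j=0$ and $y_1=\min_v\eps(v)$. The next lemma is F\"uredi's argument~\cite{Fu} in this notation.

\begin{lemma}\label{lem:greedy}
For every $j$,
\[
J_j\leq\sum_{k>j}M_{jk}\qquad\text{and}\qquad F_j=\sum_{k\neq j}M_{jk}-J_j\geq\sum_{i<j}M_{ij}\geq0.
\]
Moreover, $T=S+F$ and $J\leq F$.
\end{lemma}
\begin{proof}
By the choice of $v_j$, each $u\in V_j$ has neighbors of mass at most $\|U_{j+1}\|$ in $U_j$. Summing over $V_j$ gives $J_j+w(V_j,U_{j+1})\leq x_j\|U_{j+1}\|$, which is the first inequality. Summing $\eps(u)=\|V\setminus N(u)\|-1$ over $V_j$ gives $T_j=x_j^2-J_j+\sum_{k\neq j}M_{jk}-x_j$, and the statements on $F_j$ follow. Finally, $\sum_jx_jy_j=S$ and $J\leq\sum_{i<j}M_{ij}\leq F$.
\end{proof}

\section{Larger cliques: proof of Theorem~\ref{theo:main} for \texorpdfstring{$r\geq5$}{r at least 5}}\label{sec:large}
We first collect the basic properties of a counterexample.

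\begin{lemma}\label{lem:counter}
Let $0<x\leq1$, and suppose that $\gamma(X)>T$ for every fractional set $X$ of mass at least $x$. Then $\eps(v)>0$ for every vertex $v$, and every fractional set $X$ of mass $x-f$, where $f\geq0$, satisfies
\[
\gamma(X)+\frac{2(r-1)x}{r-x}\,f>T.
\]
\end{lemma}
\begin{proof}
Suppose that $\eps(v)\leq0$, and scale $N(v)$ down to a fractional set $A$ of mass $r-1$. The neighborhood of $v$ is $K_r$-free, so $w(A)\leq(r-1)(r-2)/2$ by Tur\'an's theorem. Then $V-A$ has mass $1$ and $\gamma(V-A)\leq T$ by \eqref{eq:gamma}, a contradiction.

For the second claim put $\beta=(r-1)(r-2x)/2>0$. By \eqref{eq:gamma}, every fractional set $A$ of mass $r-x$ has $w(A)>\beta$. Applying this to a multiple of $V-X$, we get
\[
\beta+(r-1)f+\frac{\gamma(X)-T}{2}=w(V-X)>\beta\Big(1+\frac{f}{r-x}\Big)^2\geq\beta+\frac{2\beta f}{r-x}.
\]
This rearranges to the claim.
\end{proof}

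Suppose that Theorem~\ref{theo:main} fails for $G$. By Lemma~\ref{lem:reduce}, the hypothesis of Lemma~\ref{lem:counter} holds with $x=1$. Hence $\eps$ is positive and, writing $z^+=\max\{z,0\}$,
\begin{equation}\label{eq:bad}
\gamma(X)+2(1-\|X\|)^+>T\qquad\text{for every fractional set }X.
\end{equation}
We sum \eqref{eq:bad} over $V_1,\dots,V_r$. Since $\sum_j(-y_j)^+=\sum_jy_j^+$ and $J\leq T$, this gives
\begin{equation}\label{eq:sum}
rT<2T+J+2\sum_jy_j^+\leq3T+2\sum_jy_j^+.
\end{equation}
All $T_j$ are non-negative, and if $y_j>0$ then $y_j\leq x_jy_j\leq T_j$. Therefore $\sum_jy_j^+\leq T$ and $rT<5T$. This proves Theorem~\ref{theo:main} for $r\geq5$. \qed

\section{\texorpdfstring{$K_5$}{K5}-free graphs: proof of Theorem~\ref{theo:main} for \texorpdfstring{$r=4$}{r=4}}\label{sec:K5}
Let $r=4$ and let $G$ be a counterexample, so that \eqref{eq:bad} and \eqref{eq:sum} hold. Put $\eta=y_1=\min_v\eps(v)>0$. Call a class $V_j$ \emph{large} if $x_j\geq1$. The class $V_1$ is large.

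If three classes are large, then summing \eqref{eq:bad} over them gives $3T<2T+J\leq3T$. If only $V_1$ is large, then \eqref{eq:sum} gives $T<2\eta$, whereas $T\geq4\eta$. So exactly two classes are large. Write $\{2,3,4\}=\{b,p,q\}$ with
\[
x_b=1+\delta,\qquad x_p=1-\sigma_p,\qquad x_q=1-\sigma_q,
\]
where $\delta\geq0$, $\sigma_p,\sigma_q>0$ and $\sigma_p+\sigma_q=\eta+\delta$. Let
\[
L=2(M_{23}+M_{24}+M_{34})-(J_2+J_3+J_4).
\]
Lemma~\ref{lem:greedy} yields
\begin{equation}\label{eq:L}
J_2+J_3+J_4\leq M_{23}+M_{24}+M_{34}\leq L\qquad\text{and}\qquad T=S+2F_1+J_1+L.
\end{equation}
We begin by showing that both small classes lack at least $\eta$, and that $V_1$ spans many edges.

\begin{lemma}\label{lem:sizes}
We have $\eta<\sigma_j<\delta<1$ for $j\in\{p,q\}$. Moreover, $S\geq3\eta^2+\delta^2$ and $J_1\geq2\eta x_1$.
\end{lemma}
\begin{proof}
Applying \eqref{eq:bad} to $V_1/x_1$ gives $T<2\eta+2F_1+J_1$. By \eqref{eq:L}, this means
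\begin{equation}\label{eq:SL}
S+L<2\eta.
\end{equation}
Applying \eqref{eq:bad} to $V_b/x_b$ gives
\begin{equation}\label{eq:b}
T<2\delta+2F_b+J_b\leq2T_b+J_b.
\end{equation}
Let $\{j,k\}=\{p,q\}$. By \eqref{eq:bad} we also have $T<2T_j+J_j+2\sigma_j$. Adding this to \eqref{eq:b},
\[
2\sigma_j+L>2(T_1+T_k)\geq2\eta(x_1+x_k)\geq2\eta(2-\delta).
\]
Now \eqref{eq:SL} and $S\geq\eta^2+\delta^2$ give $2\sigma_j>2\eta-2\eta\delta+S\geq2\eta$. As $\sigma_p+\sigma_q=\eta+\delta$, it follows that $\sigma_j<\delta$. It also follows that $S\geq3\eta^2+\delta^2$, so $\delta^2<2\eta-3\eta^2<1$ by \eqref{eq:SL}.

The set $V\setminus V_b$ has mass $3-\delta$, and $T_1=\eta x_1+F_1$. Using $\delta>\eta$, we obtain
\[
T\geq T_b+\eta(3-\delta)+F_1\geq\delta+F_b+3\eta+F_1.
\]
Doubling this and subtracting the first inequality of \eqref{eq:b} gives $T>6\eta+2F_1-L$. Hence, by \eqref{eq:L} and \eqref{eq:SL},
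\[
J_1>6\eta-S-2L>2\eta+S\geq2\eta(1+\eta).\qedhere
\]
\end{proof}

For $u\in V_1$ and $k\in\{2,3,4\}$, let
\[
d(u)=\|V_1\cap N(u)\|,\qquad m_k(u)=\|V_k\setminus N(u)\|,\qquad m=m_2+m_3+m_4.
\]
Then $\eps(u)=\eta+m(u)-d(u)$. We shall move the surplus of $V_1$ to the small classes, favoring the vertices of high degree inside $V_1$. Define $Q(u)=\eta\,d(u)/J_1$ for $u\in V_1$, and $Q(u)=0$ elsewhere. Then $\|Q\|=\eta$, and $Q(u)\leq1/2$ for all $u$ by Lemma~\ref{lem:sizes}.

\begin{lemma}\label{lem:Q}
We have
\[
\eps(Q)\leq\eta^2+\frac{F_1}{2},\qquad 2w(Q)\leq\frac34\eta^2\qquad\text{and}\qquad 2m(Q)\geq\eta\Big(1-\delta-\frac{L}{1-\delta}\Big).
\]
\end{lemma}
\begin{proof}
The function $\eps-\eta$ is non-negative and $(\eps-\eta)(V_1)=F_1$. Since $Q\leq1/2$, the first bound follows. The second is the Motzkin--Straus inequality~\cite{MS}, which states that $2w(X)\leq(1-1/r)\|X\|^2$ for every fractional set $X$ in a $K_{r+1}$-free graph.

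Let $uu'$ be an edge inside $V_1$. Choose one vertex from each of $V_2,V_3,V_4$, uniformly and independently. Each of these classes has mass at least $1-\delta>0$. The three chosen vertices never form a clique with $u$ and $u'$, so the union bound and \eqref{eq:L} give
\[
1\leq\sum_{k=2}^4\frac{m_k(u)+m_k(u')}{x_k}+\sum_{2\leq k<\ell\leq4}\frac{M_{k\ell}}{x_kx_\ell}\leq\frac{m(u)+m(u')}{1-\delta}+\frac{L}{(1-\delta)^2}.
\]
The average of $m(u)+m(u')$ over the edges inside $V_1$ equals $2m(Q)/\eta$. This proves the third bound.
\end{proof}

We now apply \eqref{eq:bad} to $V_1-Q$, $V_p+Q$ and $V_q+Q$. The first of these has mass $1$. Since $\eps(Q)+d(Q)=\eta^2+m(Q)$,
\begin{align*}
T<\gamma(V_1-Q)&=2T_1-2\eps(Q)+J_1-2d(Q)+2w(Q)\\
&=2\eta+2F_1+J_1-2m(Q)+2w(Q).
\end{align*}
By \eqref{eq:L} and Lemmas~\ref{lem:sizes} and~\ref{lem:Q}, it follows that
\begin{equation}\label{eq:first}
L+2m(Q)<2\eta-\tfrac94\eta^2-\delta^2.
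\end{equation}
For $j\in\{p,q\}$, the mass of $V_j+Q$ is $1-(\sigma_j-\eta)<1$, and $w(V_j,Q)=\eta x_j-m_j(Q)$. Thus
\begin{align*}
T&<2T_j+J_j+2\eps(Q)+2w(Q)+2\eta x_j-2m_j(Q)+2(\sigma_j-\eta)\\
&\leq2T_j+J_j+F_1+\tfrac{11}{4}\eta^2+2\sigma_j(1-\eta)-2m_j(Q).
\end{align*}
Adding the inequalities for $p$ and $q$, we get
\[
2T_1+2T_b+2m_p(Q)+2m_q(Q)<L+2F_1+\tfrac{11}{2}\eta^2+2(\eta+\delta)(1-\eta).
\]
Here $T_1=\eta+\eta^2+F_1$ and $T_b=\delta+\delta^2+F_b$. Moreover, $F_b\geq M_{1b}\geq m_b(Q)$ by Lemma~\ref{lem:greedy}. Therefore
\begin{equation}\label{eq:second}
2m(Q)<L+\tfrac32\eta^2-2\eta\delta-2\delta^2.
\end{equation}
The sum of \eqref{eq:first} and \eqref{eq:second} is
\begin{equation}\label{eq:third}
4m(Q)+\tfrac34\eta^2+2\eta\delta+3\delta^2<2\eta.
\end{equation}
Since $\delta>\eta$ and $m(Q)\geq0$, this implies $5\eta\delta<2\eta$. So $\eta<\delta<2/5$, and Lemma~\ref{lem:Q} gives
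\begin{equation}\label{eq:mQ}
2m(Q)\geq\eta\big(1-\delta-\tfrac53L\big).
\end{equation}
Substituting \eqref{eq:mQ} in \eqref{eq:first}, we find
\[
L\big(1-\tfrac53\eta\big)<\eta-\tfrac94\eta^2+\eta\delta-\delta^2<\eta\big(1-\tfrac53\eta\big),
\]
and hence $L<\eta$. Now \eqref{eq:mQ} yields $4m(Q)\geq2\eta-2\eta\delta-\frac{10}{3}\eta^2$. Substituting this in \eqref{eq:third} gives $3\delta^2<\frac{31}{12}\eta^2$, which contradicts $\delta>\eta$. This completes the proof of Theorem~\ref{theo:main}. \qed

\section{\texorpdfstring{$K_4$}{K4}-free graphs: proof of Theorem~\ref{theo:K4}}\label{sec:K4}
Let $r=3$ and let $G$ be a counterexample. By Lemma~\ref{lem:reduce}, the hypothesis of Lemma~\ref{lem:counter} holds with $x=7/8$. In particular, $T_j\geq0$ for all $j$.

If $x_j\geq x$, then
\[
T<\gamma\Big(\frac{x}{x_j}V_j\Big)\leq2T_j+J_j-2(x_j-x)\frac{T_j}{x_j}\leq2T_j+J_j-2(y_j^+)^2-\frac{y_j^+}{4},
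\]
because $T_j/x_j\geq y_j^+$. If $x_j<x$, then Lemma~\ref{lem:counter} gives $T<2T_j+J_j+\frac{28}{17}(x-x_j)$.

Let $Y=\sum_jy_j^+=\sum_j(-y_j)^+$, so that $\sum_j(x-x_j)^+\leq(Y-1/8)^+$. Summing over the three classes and using $J\leq T-S$, we obtain
\[
S+2\sum_j(y_j^+)^2+\frac Y4<\frac{28}{17}\Big(Y-\frac18\Big)^+.
\]
In particular $Y>1/8$. The first two terms on the left add up to at least $3Y^2/2+Y^2$ if two of the $y_j$ are positive, and to at least $3Y^2$ if only one is. In both cases
\[
\frac52Y^2-\frac{95}{68}Y+\frac{7}{34}<0.
\]
This is impossible, since $(95/68)^2<2<70/34$ shows that the discriminant is negative. \qed

\section{Unbalanced partitions: proof of Theorem~\ref{theo:sharp}}\label{sec:sharp}
Let $r\geq20$ and set
\[
x=\frac{r(r-1)}{r^2-2}\qquad\text{and}\qquad t=\frac{2x}{r}.
\]
Then $0.95<x<1$ and $1-x<t<0.1$. We need the function
\[
g(\sigma)=-2\sigma(1-\sigma)+4(1-\sigma)f+\frac{2f\sigma}{r-1},\qquad\text{where } f=x-1+\sigma.
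\]
It will be the main term in the cost of a class of mass $1-\sigma$ that is filled up to mass $x$ from another class. Using $2x=rt$ and $4(1-x)=2t(r-2)/(r-1)$, we can rewrite it as
\begin{equation}\label{eq:g}
g(\sigma)=\frac{rt\sigma-2(r-2)(1-\sigma)(t-\sigma)}{r-1}.
\end{equation}

We first show that the constant cannot be lowered.

\begin{lemma}\label{lem:example}
Let $G$ be complete $r$-partite with class sizes in the ratio $(r-2):r:\dots:r$. Then $\Gamma(X)>T$ for every fractional set $X$ with $x<\|X\|\leq1$.
\end{lemma}
\begin{proof}
One class has mass $1-t$ and the others have mass $1+t/(r-1)$. Hence $T=rt^2/(r-1)$, which equals both $2xt/(r-1)$ and $g(t)$. Let $X$ have mass $z$, of which $\xi_j$ lies in the $j$th class. Then
\[
\Gamma(X)=2\sum_jy_j\xi_j+2z^2-2\sum_j\xi_j^2.
\]
For fixed $z$ this is concave in $(\xi_j)$, so it is minimized at a vertex of the polytope of feasible vectors. There are two kinds of vertices. Either $X$ lies inside one of the bigger classes, and then $\Gamma(X)=2zt/(r-1)>T$. Or $X$ consists of the small class and mass $z-1+t$ from one other class, and then
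\[
\Gamma(X)=g(t)+(z-x)\Big(4(1-t)+\frac{2t}{r-1}\Big)>T.\qedhere
\]
\end{proof}

By \eqref{eq:Gamma}, these graphs violate \eqref{eq:BCL} whenever $1-1/r\leq\alpha<1-x/r$. By Lemma~\ref{lem:reduce}, it remains to find in every $K_{r+1}$-free graph a fractional set $X$ of mass $x$ with $\Gamma(X)\leq T$. Note that $\eps$ may now take negative values.

For each class with $x_j\geq x$ we take $X_j=(x/x_j)V_j$, which satisfies
\begin{equation}\label{eq:big}
\Gamma(X_j)\leq2xy_j+2F_j+2J_j.
\end{equation}
For the other classes we write $\sigma_j=-y_j$ and $f_j=x-x_j$, so that $0<f_j<\sigma_j\leq1$. How we fill them up depends on $S$.

\begin{lemma}\label{lem:far}
If $S\geq1/4$, then some fractional set $X$ of mass $x$ has $\Gamma(X)\leq T$.
\end{lemma}
\begin{proof}
If $x_j<x$, let $P_j$ be the multiple of $V-V_j$ of mass $f_j$, and let $X_j=V_j+P_j$. Since $T_j\geq-\sigma_j$, we have $\eps(P_j)\leq\sigma_j(T+\sigma_j)/(r-1)$. Also $w(V_j,P_j)\leq x_j\sigma_j$ and $w(P_j)\leq\sigma_j^2/2$. Thus
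\begin{align*}
\Gamma(X_j)&\leq-2\sigma_jx_j+2F_j+2J_j+4x_j\sigma_j+2\sigma_j^2+2\eps(P_j)\\
&\leq2\sigma_j+2F_j+2J_j+\frac{2\sigma_j(T+\sigma_j)}{r-1}.
\end{align*}
Over these classes, $\sum\sigma_j\leq r-1$ and $\sum\sigma_j^2\leq T$. Together with \eqref{eq:big}, $J\leq F$ and the Cauchy--Schwarz inequality, this gives
\[
\frac1r\sum_{j=1}^r\Gamma(X_j)\leq2\sqrt{\frac Sr}+\frac{4F}{r}+\frac{2T}{r-1}\leq\Big(\frac{4}{\sqrt r}+\frac{2}{r-1}\Big)T.
\]
In the second step we used $\sqrt S\leq2S$ and $T=S+F$. As $4/\sqrt{20}<17/19$, the right-hand side is at most $T$.
\end{proof}

\begin{lemma}\label{lem:near}
If $S<1/4$, then some fractional set $X$ of mass $x$ has $\Gamma(X)\leq T$.
\end{lemma}
\begin{proof}
Now every class has mass more than $1/2$. Call an index $j$ \emph{high} if $x_j\geq x$, \emph{middle} if $1-t\leq x_j<x$, and \emph{low} if $x_j<1-t$.

For a middle index $j$, choose $i\neq j$ uniformly at random and let $X_j=V_j+(f_j/x_i)V_i$. Then
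\[
\Gamma(X_j)\leq-2\sigma_jx_j+4x_jf_j+2f_jy_i+2F_j+2J_j+\frac{2f_j}{x_i}F_i+\frac{2f_j^2}{x_i^2}J_i.
\]
The mean of $y_i$ is $\sigma_j/(r-1)$. Since $f_j/x_i\leq1/5$, the last two terms together have mean at most $\frac25(F+J)/(r-1)\leq F/5$. Put $g_j=g(\sigma_j)$ for middle $j$, and $g_j=2xy_j$ for all other $j$. In view of \eqref{eq:big}, every high or middle index satisfies
\begin{equation}\label{eq:mean}
\mathbb E\,\Gamma(X_j)\leq g_j+2F_j+2J_j+\frac F5.
\end{equation}

We average \eqref{eq:mean} with the weights
\[
\lambda_j=\begin{cases}
\min\{y_j,1/5\}+t&\text{if $j$ is high},\\
3t/2&\text{if $j$ is middle},\\
0&\text{if $j$ is low}.
\end{cases}
\]
They satisfy $0\leq\lambda_j\leq3/10$ and $\lambda_j\geq y_j+t-(y_j-1/5)^+\geq y_j+t-\frac54y_j^2$. Hence their sum $\Lambda$ is at least $2x-5/16>3/2$, and $\lambda_j/\Lambda\leq1/5$ for all $j$.

We claim that for every $j$,
\begin{equation}\label{eq:weights}
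\lambda_j(g_j-S)\leq(y_j+t)(2xy_j-S).
\end{equation}
If $j$ is low, then both factors on the right are negative. If $j$ is high, then either equality holds, or $y_j>1/5$ and so $2xy_j-S>0$.

Suppose that $j$ is middle, and write $\sigma=\sigma_j\leq t$. The other $y_i$ sum to $\sigma$, so $R=S-r\sigma^2/(r-1)$ is non-negative by the Cauchy--Schwarz inequality. By \eqref{eq:g}, together with $1-\sigma\geq0.9$, $r\sigma\leq2$ and $r\geq20$,
\[
S-g_j=R+(t-\sigma)\frac{2(r-2)(1-\sigma)-r\sigma}{r-1}\geq R+1.6(t-\sigma).
\]
On the other hand, $2x\sigma+S=R+2x\sigma+r\sigma^2/(r-1)\leq R+2.4t$. Therefore
\[
(t-\sigma)(2x\sigma+S)\leq\frac{3t}{2}\big(R+1.6(t-\sigma)\big)\leq\lambda_j(S-g_j),
\]
which is \eqref{eq:weights}.

Since $\sum_jy_j=0$, the right-hand sides of \eqref{eq:weights} sum to $2xS-rtS=0$. Thus $\sum_j\lambda_jg_j\leq\Lambda S$. By \eqref{eq:mean}, the weighted average of $\mathbb E\,\Gamma(X_j)$ over the high and middle indices is at most
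\[
S+\frac{2F+2J}{5}+\frac F5\leq S+F=T.\qedhere
\]
\end{proof}

Theorem~\ref{theo:sharp} follows from Lemmas~\ref{lem:example}, \ref{lem:far} and~\ref{lem:near}.

\end{document}
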